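\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}

\newcommand{\D}[1]{\mathscr{D}(#1)}
\newcommand{\Db}[1]{\mathscr{D}^b(#1)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\fd}{fin.dim}
\DeclareMathOperator{\Fd}{Fin.dim}
\DeclareMathOperator{\gap}{gap}

\title{\bf Finitistic dimensions in recollements of\\ derived categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Xi proved three inequalities between the finitistic dimensions of
rings whose derived categories form a recollement. We deduce all three, with
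the same hypotheses and constants, from one vanishing statement: a non-zero
morphism out of a perfect complex cannot cross a gap in cohomological degrees
that is larger than the finitistic dimension. The statement is applied once
for each of four functors of the recollement. The argument also covers big
finitistic dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD},
presents a triangulated category as glued from two others. When all three are
derived categories of rings, one may ask how far the homological dimensions of
each ring are controlled by those of the other two.

The \emph{finitistic dimension} $\fd(R)$ of a ring $R$ is the supremum of the
projective dimensions of the modules \emph{of finite type}, meaning those with
a finite resolution by finitely generated projective modules. Its finiteness
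for finite-dimensional algebras is a problem going back to \cite{Bass}, and a
counterexample has recently been announced in \cite{OAI}. Happel \cite{Happel}
reduced the finiteness question along recollements of bounded derived
categories of finite-dimensional algebras. Pan and Xi \cite{PX} treated derived
equivalences of left coherent rings. Both results are contained in the
following theorem of Chen and Xi, of which we give a short proof.

We state it in its quantitative form \cite[Theorem 3.11]{CX}. The last sentence
is \cite[Theorem 1.1]{CX}. Here $w(X)$ and $cw(X)$ are the least lengths of a
complex of projective, respectively injective, modules representing $X$
(see Section \ref{gaps}).

\begin{Theo}[Chen--Xi]\label{main}
Consider arbitrary rings $R_1,R_2,R_3$ and a recollement of their unbounded
derived module categories
$$
\xymatrix@C=1.4cm{\D{R_1}\ar[r]^-{i_*}
&\D{R_2}\ar[r]^-{j^!}\ar@/^1.3pc/[l]^-{i^!}\ar@/_1.5pc/[l]_-{i^*}
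&\D{R_3}.\ar@/^1.3pc/[l]^-{j_*}\ar@/_1.5pc/[l]_-{j_!}}
$$

$(1)$ If $j_!$ sends $\Db{R_3}$ into $\Db{R_2}$, then
$$\fd(R_3)\le\fd(R_2)+cw\big(j^!(\Hom_{\mathbb Z}(R_2,\mathbb Q/\mathbb Z))\big).$$

$(2)$ If $i_*(R_1)$ is compact, then

\quad $(a)$ $\fd(R_1)\le\fd(R_2)+w(i^*(R_2))$,

\quad $(b)$ $\fd(R_2)\le\fd(R_1)+\fd(R_3)+w(i_*(R_1))+w(j_!(R_3))+1$.

\smallskip\noindent
All values of $w$ and $cw$ occurring here are finite. Hence, in each case, the
finitistic dimension on the left is finite whenever those on the right are.
\end{Theo}

The original proof works with the subcategories of perfect complexes that have
a projective representative in degrees $\ge n$. It shows that they are closed
under summands and extensions, and introduces finitistic dimensions of
functors. For $(2)(b)$ it restricts to a half recollement of perfect derived
categories and pushes these subcategories through $j_!$ and $i_*$, by induction
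on the length of a complex \cite[Proposition 3.10]{CX}. Two recent papers
generalize the theorem. Chen, Chen and Zhang \cite{CCZ} use subcategories
generated by intervals of shifts of an object, and weakly approximable
triangulated categories. Yang \cite{Yang} first develops resolutions and
projective and injective dimensions in categories with a compact silting
generator. Our proof needs none of this preparation, but it addresses only
rings and not those more general settings.

Call $\inf(X)-\sup(Y)$ the \emph{gap} from a complex $X$ to a complex $Y$,
where $\inf$ and $\sup$ are the lowest and highest degrees of non-zero
cohomology. We use two observations.
\begin{itemize}
\item If $X$ is compact and the gap exceeds the finitistic dimension, then
every morphism $X\to Y$ is zero.
\item A functor with a suitable adjoint narrows gaps by at most a constant,
which can be read off from one value of the adjoint.
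\end{itemize}
Applied to $j_!$ they give $(1)$, and applied to $i_*$ they give $(2)(a)$.
Applied to $j^!$ and then to $i^!$ they give $(2)(b)$. The main saving comes
from keeping the functor $i^!$, which is lost on passing to the half
recollement. With it, Ext groups over $R_2$ can be tested for vanishing
directly over $R_3$ and $R_1$. No resolution has to be carried back to $R_2$,
so the subcategories, their closure properties and the inductions all
disappear.

Neither observation is new by itself, and we prove both in full. The first is
the truncation argument of \cite[Lemma 3.4]{CX}; see also \cite{Krause} and
\cite[Lemma 4.1]{BCMPZ} for descriptions of $\fd(R)$ through perfect complexes.
The second is a two-sided form of \cite[Lemma 3.3]{CX}, from which we also take
the argument that the cowidth in $(1)$ is finite. Related degree estimates
appear in \cite[Section 3]{ZZ} and \cite[Section 3]{Yang}. What we contribute
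is the direct deduction of the whole theorem from these two facts.

Section \ref{conv} fixes notation and collects standard facts. In
Section \ref{proofs} we prove the two observations and Theorem \ref{main}, and
then the analogue for big finitistic dimensions.

\section{Definitions and conventions}\label{conv}

Rings are associative and unital, and modules are left modules, regarded as
complexes in degree $0$. The zero module has projective dimension $0$. We write
$\D R$ for the unbounded derived category of all $R$-modules and $\Db R$ for
its full subcategory of complexes with bounded cohomology. An unadorned $\Hom$
is taken in the relevant derived category. For $X\in\D R$, let $\inf(X)$ and
$\sup(X)$ be the infimum and supremum of $\{n\mid H^n(X)\ne0\}$, so that
$\inf(0)=+\infty$ and $\sup(0)=-\infty$. An object $X$ is \emph{compact} if
$\Hom(X,-)$ preserves direct sums.

Put $(-)^\vee=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. This functor is exact
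and faithful, and $R^\vee$ is an injective $R$-module. Besides truncations and
the existence of resolutions, we use three textbook facts.

\begin{itemize}
\item[(F1)] If $X$ is a bounded above complex of projective modules, or $Y$ is
a bounded below complex of injective modules, then $\Hom(X,Y)$ is the group of
homotopy classes of chain maps. It is therefore zero if, in addition, $X$ and
$Y$ are concentrated in disjoint sets of degrees.
\item[(F2)] $H^n(X)\simeq\Hom(R,X[n])$ and $H^n(X)^\vee\simeq\Hom(X[n],R^\vee)$
for all $X\in\D R$.
\item[(F3)] An object of $\D R$ is compact if and only if it is isomorphic to a
bounded complex of finitely generated projective modules
\cite[Tag 07LT]{Stacks}. Thus the compact objects form the smallest thick
subcategory containing $R$.
\end{itemize}

\begin{Def}[\cite{BBD}]
A diagram of triangle functors as in Theorem \ref{main} is a \emph{recollement}
if $(i^*,i_*)$, $(i_*,i^!)$, $(j_!,j^!)$ and $(j^!,j_*)$ are adjoint pairs, the
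functors $i_*,j_!,j_*$ are fully faithful, $j^!i_*=0$, and for each
$X\in\D{R_2}$ the adjunction maps fit into triangles
$i_*i^!X\to X\to j_*j^!X\to i_*i^!X[1]$ and
\begin{equation}\tag{$\dagger$}
j_!j^!X\lra X\lra i_*i^*X\lra j_!j^!X[1].
\end{equation}
\end{Def}

The following lemma is well known.

\begin{Lem}\label{compact}
The functors $j_!$ and $i^*$ preserve compact objects. If $i_*(R_1)$ is
compact, then so do $i_*$ and $j^!$.
\end{Lem}

\begin{proof}
All four functors are left adjoints, so they preserve direct sums. The first
claim follows from $\Hom(j_!X,-)\simeq\Hom(X,j^!-)$ and
$\Hom(i^*X,-)\simeq\Hom(X,i_*-)$. If $i_*(R_1)$ is compact, then $i_*$
preserves compact objects by (F3). For compact $X$, the object $j_!j^!X$ is
then compact by $(\dagger)$, and so
$\Hom(j^!X,-)\simeq\Hom(j_!j^!X,j_!-)$ preserves direct sums.
\end{proof}

\section{Proofs}\label{proofs}

We first estimate gaps, and then apply the estimates to the functors of the
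recollement.

\subsection{Widths, cowidths and gaps of complexes}\label{gaps}

As in \cite[Section 3.1]{CX}, the \emph{width} $w(X)$ of $X\in\D R$ is the
least value of $q-p\ge0$ such that $X$ is isomorphic to a complex of projective
modules concentrated in degrees $p,\dots,q$. It is $\infty$ if there is no such
complex. The \emph{cowidth} $cw(X)$ is defined likewise with injective modules.
For $X,Y\in\Db R$ we put
$$\gap(X,Y):=\inf(X)-\sup(Y)\ \in\ \mathbb Z\cup\{+\infty\}.$$

\begin{Lem}\label{vanish}
Let $X\in\D R$ be compact and let $Y\in\Db R$. If $\gap(X,Y)>\fd(R)$, then
$\Hom(X,Y)=0$.
\end{Lem}

\begin{proof}
We may assume that $X$ is a non-acyclic bounded complex of finitely generated
projective modules. Put $a=\inf(X)$, $d=\fd(R)$ and
$C^n=\Coker(X^{n-1}\to X^n)$. The terms of $X$ in degrees $\le a$ resolve
$C^a$. Hence $C^a$ is of finite type, and its $d$-th syzygy $C^{a-d}$ is
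projective. So $X$ is isomorphic in $\D R$ to the bounded complex of projective
modules
$$0\lra C^{a-d}\lra X^{a-d+1}\lra X^{a-d+2}\lra\cdots,$$
which starts in degree $a-d$. Since $\sup(Y)<a-d$, we can truncate $Y$ to
degrees $<a-d$ and apply (F1).
\end{proof}

We say that a triangle functor $\Phi:\D R\to\D S$ \emph{narrows gaps by at
most} $c$ if it sends $\Db R$ into $\Db S$ and
$$\gap(\Phi X,\Phi Y)\ge\gap(X,Y)-c\quad\text{for all }X,Y\in\Db R.$$

\begin{Lem}\label{narrow}
Let $F:\D R\to\D S$ and $G:\D S\to\D R$ be triangle functors, with $F$ left
adjoint to $G$.

$(1)$ If $w(FR)<\infty$, then $G$ narrows gaps by at most $w(FR)$.

$(2)$ If $F$ sends $\Db R$ into $\Db S$, then $cw(G(S^\vee))<\infty$, and $F$
narrows gaps by at most $cw(G(S^\vee))$.
\end{Lem}

\begin{proof}
By (F2) and adjunction,
$$H^n(GX)\simeq\Hom(FR,X[n]),\qquad
H^n(FX)^\vee\simeq\Hom(X[n],G(S^\vee)),$$
for $X$ in $\D S$ and in $\D R$, respectively.

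$(1)$ Represent $FR$ by projective modules in degrees $p,\dots,q$, where
$q-p=w(FR)$. Represent a non-zero $X\in\Db S$ by a complex in degrees
$\inf(X),\dots,\sup(X)$. By the first formula and (F1), $H^n(GX)$ vanishes
unless
$$\inf(X)-q\le n\le\sup(X)-p.$$
Thus $GX$ is bounded, and
$\gap(GX,GY)\ge(\inf(X)-q)-(\sup(Y)-p)$, as required.

$(2)$ If $G(S^\vee)$ is represented by injective modules in degrees
$p,\dots,q$, the second formula confines the cohomology of $FX$ to the same
interval as in $(1)$. So we only need to show that $cw(G(S^\vee))$ is finite.

By the hypothesis and the second formula, every module $M$ satisfies
$\Hom(M[n],G(S^\vee))=0$ for almost all $n$. Taking $M=R$ shows that
$G(S^\vee)$ has bounded cohomology, so it is represented by a bounded below
complex $I$ of injective modules. Now take $M=\bigoplus_m Z^m$, where
$Z^m=\Ker(I^m\to I^{m+1})$. We find an $m>\sup(I)$ for which the inclusion
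$Z^m[-m]\to I$ is null-homotopic. This means that $I^{m-1}\to Z^m$ is a split
epimorphism, so $Z^m$ is injective. The truncation
$\cdots\to I^{m-1}\to Z^m\to0$ is then a bounded complex of injective modules
representing $G(S^\vee)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

The objects $i^*(R_2)$ and $j_!(R_3)$ are compact by Lemma \ref{compact}, so
they have finite width. By Lemma \ref{narrow}, each of the following functors
$\Phi$, with target $\D S$, narrows gaps by at most the finite number $c$:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\Phi & j_! & i_* & j^! & i^!\\ \hline
S & R_2 & R_2 & R_3 & R_1\\
c & cw(j^!(R_2^\vee)) & w(i^*(R_2)) & w(j_!(R_3)) & w(i_*(R_1))
\end{array}
$$
The column of $j_!$ uses the hypothesis of $(1)$, and the column of $i^!$ uses
that of $(2)$. In each inequality we may assume that the finitistic dimensions
on the right are finite.

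Let $X$ be a bounded complex such that $\Phi X$ is compact, and let $N$ be any
module. Since $\gap(X,N[n])\ge\inf(X)+n$, Lemma \ref{vanish} gives
\begin{equation}\tag{$*$}
\Hom(\Phi X,\Phi N[n])=0\quad\text{for all } n>\fd(S)+c-\inf(X).
\end{equation}

\smallskip
\emph{Parts $(1)$ and $(2)(a)$.} Let $\Phi$ be $j_!$ or $i_*$, respectively,
and let $X$ be a module of finite type. Then $\Phi X$ is compact by
Lemma \ref{compact}. As $\Phi$ is fully faithful, $(*)$ says that
$\Ext^n(X,N)=0$ for all $N$ and all $n>\fd(R_2)+c$. This is the assertion.

\smallskip
\emph{Part $(2)(b)$.} Put $u=\fd(R_3)+w(j_!(R_3))$ and
$v=\fd(R_1)+w(i_*(R_1))$. Let $X$ be an $R_2$-module of finite type, and write
$(\dagger)$ as
$$X'\lra X\lra X''\lra X'[1].$$
By Lemma \ref{compact}, the objects $j^!X$, $X''$ and $i^!X''\simeq i^*X$ are
compact. For every $R_2$-module $N$, adjunction and $(*)$ for $j^!$ give
$$\Hom(X',N[n])\simeq\Hom(j^!X,j^!N[n])=0\quad\text{for } n>u.$$
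For $N=R_2^\vee$ this means $\inf(X')\ge-u$, by (F2). The triangle then yields
$\inf(X'')\ge-u-1$. Since $X''\simeq i_*i^!X''$, adjunction and $(*)$ for $i^!$
give
$$\Hom(X'',N[n])\simeq\Hom(i^!X'',i^!N[n])=0\quad\text{for } n>v+u+1.$$
Applying $\Hom(-,N[n])$ to the triangle, we obtain $\Ext^n_{R_2}(X,N)=0$ for
all $n>u+v+1$. Hence $\fd(R_2)\le u+v+1$. \qed

\subsection{Big finitistic dimensions}

Let $\Fd(R)$ be the supremum of the finite projective dimensions of arbitrary
$R$-modules. The same argument proves the following companion result, whose
proof is sketched in \cite[Theorem 3.17]{CX}.

\begin{Theo}
Theorem \ref{main} remains true with $\Fd$ in place of $\fd$. In this version,
the hypothesis of $(2)$ may be weakened to $w(i_*(R_1))<\infty$.
\end{Theo}

\begin{proof}
In Lemma \ref{vanish} and Section \ref{mainproof}, replace $\fd$ by $\Fd$,
``compact'' by ``of finite width'' and ``of finite type'' by ``of finite
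projective dimension'', and omit ``finitely generated''. The proofs are
unchanged, provided that the four functors of Lemma \ref{compact} preserve
finite width. We check this now.

A non-zero $X\in\Db R$ has finite width if and only if there is an $n_0$ such
that $\Hom(X,N[n])=0$ for all modules $N$ and all $n>n_0$. Necessity follows
from (F1). For sufficiency, take $X$ to be a bounded above complex of
projective modules, let $m<\min\{\inf(X),-n_0\}$, and put
$C=\Coker(X^{m-1}\to X^m)$. The projection $X\to C[-m]$ is null-homotopic, so
$C$ is a direct summand of $X^{m+1}$. Thus $0\to C\to X^{m+1}\to\cdots$ is a
bounded complex of projective modules representing $X$.

It follows that the complexes of finite width form a thick subcategory, namely
the one generated by the free modules. Hence a triangle functor preserves
finite width if it preserves direct sums and sends the ring to a complex of
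finite width. This applies to $j_!$ and $i^*$, and also to $i_*$ when
$w(i_*(R_1))<\infty$.

In the latter case, let $X\in\D{R_2}$ have finite width. Then so does
$j_!j^!X$, by $(\dagger)$. By Lemma \ref{narrow}(1), both $j^!X$ and
$j^!(R_2^\vee)$ are bounded. The formula
$H^n(j_!N)^\vee\simeq\Hom(N[n],j^!(R_2^\vee))$ shows that
$\sup(j_!N)\le-\inf(j^!(R_2^\vee))$ for every $R_3$-module $N$. By (F1),
$$\Hom(j^!X,N[n])\simeq\Hom(j_!j^!X,j_!N[n])$$
therefore vanishes for all $n$ beyond a bound independent of $N$. So $j^!X$ has
finite width.
\end{proof}

\end{document}
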